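# Microscopic theory of the noise–nonlinearity phase diagram of feature learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nonlinearity and training noise decide whether the shallow or the deep layers of a network do more to separate the classes. The spring–block theory describes this with a postulated mechanical model. We derive the phase diagram from gradient flow with dropout, in a solvable class of nonlinear networks of any depth. Nonlinearity produces Coulomb friction with a computable coefficient, and dropout produces an opposing force. We prove explicit concave and convex regions, a sharp threshold at weak noise, and a necessary and sufficient condition for equiseparation at large separation. At long times, each layer of a nonlinear network with dropout takes two thirds of the load of the layer before it.

---

A trained classifier pulls the classes apart gradually, and its last features approach neural collapse [1]. He and Su found that the layers often contribute equally to this process [2]. Shi, Pan and Dokmanić showed that equal sharing is one of three behaviors: nonlinearity moves the work toward the output, and noise moves it toward the input [3]. They reproduced this phase diagram with a chain of springs and blocks. The chain, its friction coefficients and the asymmetry responsible for the noisy phase are assumptions of their theory.

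Existing derivations concern linear networks. Yaras et al. and Wang et al. bound the compression per layer on orthogonal or nearly orthogonal data [4,5]. Gawade et al. obtain an exact geometric law for the most probable kernels of Bayesian linear networks [6]. Yang, Saxe and Latham find a similar law for a related score, and treat nonlinear networks with one hidden layer [7]. These depth laws all describe an even load. To our knowledge, neither uneven phase has been derived for a deep nonlinear network.

In this paper we derive both uneven phases and determine when the even law holds. The results are nonperturbative in the nonlinearity and in the amount of feature learning. As in the linear theories, the data and the initialization are structured.

We use several known ideas. The reduction to scalar gains goes back to Saxe et al. [8], permutation symmetry is used in [6], and the optimal ridge readout is used in [7]. Gradient flow balances the weight norms of homogeneous networks [9], and this balance is broken by inhomogeneous activations [10] and by noise [11]. We turn an imbalance of this kind into inequalities for the data separation itself. Short derivations are in the main text, and the remaining proofs are in the Supplemental Material (SM).

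*A solvable deep nonlinear network—* Consider $L\ge2$ hidden layers,

$$\mathbf x_\ell=\mathbf M_\ell\odot\phi(W_\ell\mathbf x_{\ell-1}),\qquad \ell=1,\dots,L .$$

The entries of the dropout masks $\mathbf M_\ell$ are independent. They equal $0$ with probability $p\in[0,1)$ and $1/(1-p)$ otherwise.

The activation $\phi$ is $C^2$ near zero and at large positive arguments. It satisfies $\phi(0)=0$ and $\phi'(0)=\alpha\in(0,1]$. As $h\to+\infty$, it satisfies $\phi(h)=h+O(1)$ and $\phi'(h)=1+O(1/h)$. We measure nonlinearity by $\nu=1-\alpha$. The class includes GELU and SiLU, with $\alpha=1/2$, and linear networks, with $\alpha=1$. It also includes the leaky ReLU $\alpha h+\nu(h-\theta)_+$ with its kink at any $\theta>0$.

The input has $K\ge2$ groups of $n$ coordinates. Class $k$ consists of all vectors that equal $\sqrt n/m$ on $m$ coordinates of group $k$ and vanish elsewhere. The number $m$ is fixed, and $m=1$ gives an orthogonal dataset.

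Each hidden layer has width $Kn$ and starts from $W_\ell=I$. All hidden weights follow the gradient flow of

$$\mathcal L=\min_{W_{L+1}}\Big[\tfrac12\sum_{k=1}^K\mathbb E_k\|W_{L+1}\mathbf x_L-\mathbf e_k\|^2+\tfrac\lambda2\|W_{L+1}\|_F^2\Big].\tag{1}$$

Here $\lambda>0$, $\mathbf e_k$ is the one-hot label, and $\mathbb E_k$ averages over class $k$ and the masks.

As in [3], the *load curve* is $D_\ell=\log(\operatorname{Tr}\Sigma^{\rm w}_\ell/\operatorname{Tr}\Sigma^{\rm b}_\ell)$. It compares the within-class and between-class covariances of $\mathbf x_\ell$, which we evaluate with the masks off. Layer $\ell$ carries the load $d_\ell=D_{\ell-1}-D_\ell$, and the total separation is $\Delta=D_0-D_L$. The curve is concave if $d_\ell$ increases with $\ell$, and convex if it decreases.

*From weights to springs and blocks—* Let $X_\ell$ be the component of $\mathbf x_\ell$ along the unit vector that is constant on the sample's group. As $n\to\infty$ it obeys

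$$X_\ell=\sigma_\ell X_{\ell-1}+z_\ell-\alpha z_{\ell-1},\qquad X_0=z_0=1 .\tag{2}$$

The gain $\sigma_\ell$ is $\alpha$ times the eigenvalue of $W_\ell$ in that direction. The sequence $z_\ell$ is a martingale generated by the masks, and its increments have variances

$$v_\ell=\frac{p}{m(1-p)^{\ell}} .$$

We write $v=v_1$ and $S=\sum_{\ell=1}^Lv_\ell$. The mean signal $x_\ell=\mathbb EX_\ell$ satisfies $x_\ell=\sigma_\ell x_{\ell-1}+\nu$. The gains evolve by

$$\dot\sigma_\ell=-\alpha^2\frac{\partial\mathcal E}{\partial\sigma_\ell},\qquad \mathcal E=\frac{V}{2(x_L^2+V)},\qquad V=\lambda+\operatorname{Var}X_L,\tag{3}$$

from $\sigma_\ell(0)=\alpha$. In SM S1 we prove that, uniformly on bounded time intervals, the load curve of the network is

$$D_\ell=D_0-2\log x_\ell+O(n^{-1/2}).\tag{4}$$

From now on we take $n\to\infty$. By Eq. (4), any strict inequality between loads at a given time also holds in all sufficiently wide networks.

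Define $g_\ell=e^{d_\ell/2}=x_\ell/x_{\ell-1}=\sigma_\ell+\nu/x_{\ell-1}$. The load curve starts flat. Every $\sigma_\ell$ and $x_\ell$ with $\ell\ge1$ then increases strictly in time, and $\Delta\to\infty$. For $1\le\ell<L$ the dynamics integrates to an exact force balance (SM S2),

$$\sigma_{\ell+1}^2-\sigma_\ell^2=F_\ell-N_\ell,\qquad F_\ell=2\nu\int\frac{d\sigma_\ell}{x_{\ell-1}} ,\tag{5}$$

where the integral runs along the trajectory.

Here $\sigma_\ell^2$ plays the role of the tension in spring $\ell$. It equals $e^{d_\ell}$ in a linear network, so the springs are exponential, as in the Toda lattice [12]. The friction $F_\ell\ge0$ vanishes when $\nu=0$. The noise force $N_\ell\ge0$, given in Eq. (S5), vanishes when $p=0$. When both vanish, we recover equiseparation.

*1: Nonlinearity exerts Coulomb friction—* Let $p=0$ and $\alpha<1$. At every $t>0$ and for all $1\le\ell<L$,

$$\boxed{\,e^{d_{\ell+1}}-e^{d_\ell}\ \ge\ (1-\alpha)^2\big(1-e^{-(D_0-D_\ell)}\big)>0 .\,}\tag{6}$$

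The load curve is therefore strictly concave throughout training. Once a block has moved appreciably, it absorbs a tension of at least about $(1-\alpha)^2$, however far it slides afterward.

We derive a version that also covers $p>0$. Suppose that $g_\ell\ge1$ up to the present time. Let $g$ and $\eta$ be the present values of $g_\ell$ and $\nu/x_{\ell-1}$. Because $x_{\ell-1}$ grows, $g_\ell\ge\max(1,\sigma_\ell+\eta)$ at all earlier times. Hence

$$\int g_\ell\,d\sigma_\ell\ \ge\ \int_\alpha^{g-\eta}\max(1,s+\eta)\,ds=\nu-\eta+\frac{g^2-1}{2}.$$

Equation (5) can be written $\sigma_{\ell+1}^2=\alpha^2+2\int g_\ell\,d\sigma_\ell-N_\ell$. Using $\alpha^2+2\nu-1=\nu^2$ and $g\nu/x_\ell=\eta$, we obtain

$$\sigma_{\ell+1}^2-\Big(g_\ell-\frac{\nu}{x_\ell}\Big)^2\ \ge\ \nu^2\big(1-x_\ell^{-2}\big)-N_\ell .\tag{7}$$

The two numbers squared on the left are positive. Adding $\nu/x_\ell$ to each gives $g_{\ell+1}$ and $g_\ell$. Whenever the right side is nonnegative, it is therefore also a lower bound for $g_{\ell+1}^2-g_\ell^2$. For $p=0$, induction from $g_1=x_1\ge1$ proves Eq. (6).

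The coefficient is optimal. Equation (7) is an equality for $\ell=1$. Equation (5) gives $\sigma_{\ell+1}\le\sigma_\ell+\nu$, so $\sigma_1\to\infty$ as $\Delta\to\infty$. It follows that $e^{d_2}-e^{d_1}\to(1-\alpha)^2$.

Friction also limits how many layers learn. Suppose that $M$ layers have $D_0-D_\ell\ge\log2$. Iterating Eq. (6) gives

$$\sum_{j=1}^{M-1}\log\Big(1+\frac{j\nu^2}{2}\Big)\le\Delta .$$

At a given total separation, $M$ is thus bounded independently of the depth. Equation (6) also holds exactly at finite width for a class of dense data and saturating activations (SM S5).

*2: Dropout reverses the curvature—* The competition between $F_\ell$ and $N_\ell$ gives the phase diagram. The following statements are proved in SM S3 and S4.

**(a) Concave region.** If $\alpha<1$, the load curve is strictly concave at every $t>0$ for which

$$5(1+\nu L)^2\,S\,e^{\Delta}\le\lambda\nu^2 .\tag{8}$$

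**(b) Convex region.** If $p>0$, the load curve is strictly convex at all $t>0$ provided

$$3\nu(\lambda+S)\le v .\tag{9}$$

This region contains every linear network with dropout, and a range of nonlinear ones for each $p$.

**(c) Sharp threshold.** Fix $\alpha<1$, $\lambda$, $L$ and $m$, and let $p\to0$. Strict concavity is first lost at the total separation

$$\boxed{\,\Delta_c=\log\frac{L\lambda(1-\alpha)^2}{v}+o(1).\,}\tag{10}$$

More precisely, if $ve^\Delta/\lambda\to c\in(0,\infty)$, then $e^{d_2}-e^{d_1}\to\nu^2-c/L$, while $d_2<d_3<\dots<d_L$. Convexity therefore enters from the input side. For $L\ge3$, the concave phase is followed by a phase of mixed curvature.

**(d) Long-time law.** For every $p>0$, as $t\to\infty$,

$$\boxed{\,d_\ell=\tfrac12\,\kappa^{\ell-1}\log t+O(1),\qquad \kappa=\begin{cases}2/3,&\alpha<1,\\ 1/2,&\alpha=1.\end{cases}\,}\tag{11}$$

Any amount of dropout eventually makes the curve strictly convex. The ratio $\kappa$ is independent of $p$, $\lambda$, $L$ and the data parameters $K$ and $m$. It is the same for all activations in our class with $\alpha<1$.

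These results confirm the directions in which nonlinearity and noise act in [3], and they change the predicted shape. The effective-friction argument of [3] gives a curvature that is constant along the chain, and it needs asymmetric friction to make that curvature convex. Here convexity follows from the loss, and the long-time load decays geometrically with depth.

*3: Equiseparation holds in a window—* Fix $\alpha$, $\lambda$, $L$ and $m$. Let $\Delta\to\infty$, allowing $p\le1/2$ to vary. Then (SM S4)

$$\max_{\ell,\ell'}|d_\ell-d_{\ell'}|\to0\quad\Longleftrightarrow\quad p\,e^{(1-1/L)\Delta}\to0 .\tag{12}$$

This proves the law of data separation for these nonlinear networks and identifies where it fails. The separation must be large enough for tension to dominate friction. It must also stay below $\frac{L}{L-1}\log(1/p)$ by a diverging margin. The threshold (10) lies inside this window, so at weak noise the curve is nearly straight when it ceases to be concave.

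*Conclusion—* In this class of networks, the spring–block picture is a consequence of gradient flow. Its friction coefficient is set by the activation, and its concave, linear and convex regimes can be located in terms of the training parameters.

The theory assumes symmetric data, identity initialization, an optimal readout and mask-averaged gradients. The width tends to infinity before the time does. Conditions (8) and (9) are sufficient, and we have not found the exact boundary of the convex region. Random initialization, mini-batch noise and the link to generalization proposed in [3] are not treated here.

---

# SUPPLEMENTAL MATERIAL

## S1. Reduction of the network to the chain

*An invariant subspace—* Let $\mathbf u_k$ be the positive unit vector that is constant on group $k$ and zero elsewhere. Put $\Pi=\sum_k\mathbf u_k\mathbf u_k^\top$, and consider weights

$$W_\ell=w_\ell(I-\Pi)+s_\ell\Pi .$$

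Initially $w_\ell=s_\ell=1$. Since $\phi(0)=0$, the features of a class-$k$ sample are supported on group $k$. The ridge problem in Eq. (1) therefore splits over the groups. By uniqueness and permutation symmetry, row $k$ of the optimal readout is $a\mathbf u_k^\top$ for a scalar $a$.

The backpropagated vectors of the sample are then also supported on group $k$, so the gradient is block diagonal. It is invariant under permutations within groups and under permutations of the groups. Hence it has the same form as $W_\ell$.

With $X_\ell=\mathbf u_k\cdot\mathbf x_\ell$, minimizing over $a$ gives $\mathcal L=K\mathcal E_n$, where

$$\mathcal E_n=\frac12\Big[1-\frac{(\mathbb EX_L)^2}{\lambda+\mathbb EX_L^2}\Big].$$

Because $\|\Pi\|_F^2=K$ and $\|I-\Pi\|_F^2=K(n-1)$, the flow on this subspace is

$$\dot s_\ell=-\partial_{s_\ell}\mathcal E_n,\qquad \dot w_\ell=-\frac{\partial_{w_\ell}\mathcal E_n}{n-1}.\tag{S1}$$

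*Large width—* Restrict the parameters to a box $1/2\le w_\ell\le2$, $|s_\ell|\le C$, and fix a sample. Call a neuron in its group *surviving* if it is one of the $m$ active input coordinates and has not yet been dropped.

Write the activity of a surviving neuron $i$ as $(\sqrt n/m)\zeta_{\ell,i}$, and that of any other neuron in the group as $\xi_{\ell,i}/\sqrt n$. Set the unused variable to zero. Then

$$X_\ell=Z_\ell+\bar\xi_\ell,\qquad Z_\ell=\frac1m\sum_i\zeta_{\ell,i},\qquad \bar\xi_\ell=\frac1n\sum_i\xi_{\ell,i}.$$

For neurons that enter layer $\ell$ as surviving and as non-surviving, respectively, the forward pass is exactly

$$\zeta_{\ell,i}=M_{\ell,i}\,\chi_n\!\Big(w_\ell\zeta_{\ell-1,i}+\frac mn(s_\ell-w_\ell)X_{\ell-1}\Big),$$

$$\xi_{\ell,i}=M_{\ell,i}\,\psi_n\big(w_\ell\xi_{\ell-1,i}+(s_\ell-w_\ell)X_{\ell-1}\big).$$

Here $\chi_n(y)=(m/\sqrt n)\phi(\sqrt n\,y/m)$ and $\psi_n(y)=\sqrt n\,\phi(y/\sqrt n)$. The assumptions on $\phi$ give two estimates in the $C^1$ norm:

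- $\chi_n(y)=y+O(n^{-1/2})$ on compact subsets of $(0,\infty)$;
- $\psi_n(y)=\alpha y+O(n^{-1/2})$ on bounded sets.

By induction on $\ell$, all these variables and their first derivatives in $(w,s)$ are bounded, uniformly in large $n$ and in the masks. The surviving $\zeta$'s are also bounded away from zero.

Every preactivation is thus either $O(n^{-1/2})$ or positive of order $\sqrt n$. The loss is consequently $C^2$ near the box, so the flow is unique and remains in the invariant subspace. Since $\partial_w\mathcal E_n$ is bounded, Eq. (S1) gives $w_\ell=1+O(1/n)$ on bounded time intervals while the flow is in the box.

It follows that $Z_\ell=z_\ell+O(n^{-1/2})$, where $z_\ell$ is the average of $\prod_{j\le\ell}M_{j,i}$ over the $m$ active coordinates. This is a martingale. Its increments have variance $[(1-p)^{-\ell}-(1-p)^{-\ell+1}]/m=v_\ell$.

The masks of layer $\ell$ are independent of each other and of earlier layers. Replacing them by their mean in $\bar\xi_\ell$ therefore causes an error $O(n^{-1/2})$ in root mean square. This gives

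$$\bar\xi_\ell=\alpha(s_\ell X_{\ell-1}-Z_{\ell-1})+O(n^{-1/2}).$$

The same estimates hold after one derivative in $s$. We obtain Eq. (2) with $\sigma_\ell=\alpha s_\ell$, together with $\nabla_s\mathcal E_n=\nabla_s\mathcal E+O(n^{-1/2})$.

The limiting flow exists for all time, because $\mathcal E$ is smooth and $\int|\dot s|^2dt\le1/2$. Choose a box whose interior contains its trajectory on $[0,T]$. Grönwall's inequality shows that the finite network stays in the box and tracks Eq. (3) to $O(n^{-1/2})$.

Finally, turn the masks off. The mean of class $k$ is $X_\ell\mathbf u_k$, with $X_\ell=x_\ell+O(n^{-1/2})$. Hence

$$\operatorname{Tr}\Sigma^{\rm b}_\ell=(1-1/K)X_\ell^2,\qquad \operatorname{Tr}\Sigma_\ell^{\rm w}=\|\mathbf x_\ell\|^2-X_\ell^2=\frac nm\big(1+O(n^{-1/2})\big).$$

Since $x_\ell\ge1$ by S2, this proves Eq. (4).

## S2. Motion of the chain

Define

$$\beta_k=\sigma_{k+1}\cdots\sigma_L,\qquad B_k=\beta_k+\nu\sum_{i>k}\beta_i,$$

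with $\beta_L=1$. Solving Eq. (2) gives $X_L=x_L+\sum_{j=1}^LB_j(z_j-z_{j-1})$ and $x_L=B_0$. Thus $V=\lambda+\sum_jv_jB_j^2$.

Consider the region where all $\sigma_\ell\ge\alpha$. There $x_k\ge1$, and

$$B_{k-1}-B_k=(\sigma_k-\alpha)\beta_k,\qquad \beta_{k-1}x_{k-1}=\beta_k(x_k-\nu).$$

Consequently $\beta_kx_k$ is nondecreasing in $k$, and

$$1=B_L\le\dots\le B_0=x_L,\qquad \alpha^Lx_L\le\beta_kx_k\le x_L,\qquad \beta_k\le B_k\le\alpha^{-L}\beta_k .\tag{S2}$$

The last bound follows by summing $\beta_i\le\alpha^{k-i}\beta_k$.

Introduce the linear functional $\Gamma(Y)=(V/x_L)\,\mathbb EY-\operatorname{Cov}(Y,X_L)$. Put

$$\rho_k=\frac{\Gamma(X_k)}{x_k},\qquad y_k=\Gamma(z_k)=\frac V{x_L}-\sum_{j\le k}v_jB_j,\qquad \epsilon_k=\rho_k-y_k .$$

Then $\rho_0=V/x_L$, $\rho_L=\lambda/x_L$ and $\epsilon_0=0$.

Change time by $d\tau=\alpha^2a^2dt$, where $a=x_L/(x_L^2+V)$, and write a prime for $d/d\tau$. Since $\partial X_L/\partial\sigma_\ell=\beta_\ell X_{\ell-1}$, Eq. (3) becomes

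$$\sigma_\ell'=\beta_\ell x_{\ell-1}\rho_{\ell-1}.\tag{S3}$$

Applying $\Gamma$ to Eq. (2) gives

$$\rho_{k-1}-\rho_k=\frac{J_k}{x_k},\qquad J_k=v_kB_k+\nu\epsilon_{k-1},$$

$$\epsilon_k=\Big(1-\frac\nu{x_k}\Big)\epsilon_{k-1}+\Big(1-\frac1{x_k}\Big)v_kB_k .\tag{S4}$$

By induction, $0\le\epsilon_k\le\sum_{j\le k}v_jB_j$. Hence $0\le J_k\le SB_1$ and $\rho_0\ge\dots\ge\rho_L>0$.

All velocities in Eq. (S3) are therefore positive, and the region $\sigma_\ell\ge\alpha$ is invariant. The quantities $x_k$, $\beta_k$ and $B_k$ are nondecreasing in time. If $x_L$ stayed bounded, the gains would converge to a point with positive velocity, which is impossible. So $\Delta\to\infty$.

Equations (S3) and (S4) give

$$\sigma_{\ell+1}\sigma_{\ell+1}'=\beta_\ell x_\ell\rho_\ell=g_\ell\sigma_\ell'-\beta_\ell J_\ell .$$

Integration proves Eq. (5), with

$$N_\ell=2\int\beta_\ell J_\ell\,d\tau .\tag{S5}$$

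Since $F_\ell\le2\nu\sigma_\ell$, we have $\sigma_{\ell+1}\le\sigma_\ell+\nu$. Using $\rho_0=V/x_L$ and $\rho_{\ell-1}\ge\lambda/x_L$ in Eq. (S3), we also obtain

$$N_1=2v\int\frac{B_1x_L}{V}\,d\sigma_1,\qquad N_\ell\le\frac{2S}\lambda\int\frac{x_LB_1}{x_{\ell-1}}\,d\sigma_\ell\le\frac{2S}{\lambda}x_LB_1(\sigma_\ell-\alpha).\tag{S6}$$

## S3. The concave and convex regions

*Proof of (a)—* Since $\Delta$ increases, condition (8) also holds at all earlier times. Consider the longest initial interval on which both Eq. (8) and $x_i\ge x_1/2$ hold for all $i\ge1$. On this interval, $\beta_i\le x_L/x_i$ gives

$$B_1\le(1+2\nu L)\frac{x_L}{x_1}.$$

We have $\sigma_\ell-\alpha\le x_\ell-1$. We also have $\sigma_\ell-\alpha\le x_1-1+\nu L$, by iterating $\sigma_{j+1}\le\sigma_j+\nu$. Therefore

$$\frac{\sigma_\ell-\alpha}{x_1}\le\min(x_\ell-1,\,1+\nu L)\le(2+\nu L)(1-x_\ell^{-2}).$$

The second step uses $\min(x-1,b)\le(1+b)(1-1/x)$ for $x\ge1$ and $b\ge0$.

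Insert these bounds in Eq. (S6), and use $(1+2u)(2+u)\le\frac94(1+u)^2$. This gives

$$N_\ell\le\frac92(1+\nu L)^2\frac{Se^\Delta}{\lambda}(1-x_\ell^{-2})\le\frac9{10}\nu^2(1-x_\ell^{-2}).$$

By Eq. (7) and induction on $\ell$, we get $1<g_1<\dots<g_L$ at all positive times in the interval. In particular $x_i\ge x_1$. The auxiliary condition $x_i\ge x_1/2$ therefore cannot end the interval, which proves (a).

*Proof of (b)—* Put $\Lambda=\lambda+S$. Since $S\ge Lv$, condition (9) implies $\nu\Lambda\le v/3$ and $\nu L\le1/3$.

By Eq. (S2), $y_{\ell-1}\le\lambda+\sum_{j\ge\ell}v_jB_j\le\Lambda B_\ell$. Differentiating Eq. (5) then gives

$$(\sigma_\ell^2-\sigma_{\ell+1}^2)'=2\beta_\ell(v_\ell B_\ell-\nu y_{\ell-1})\ge\tfrac43v\beta_\ell .\tag{S7}$$

So the gains decrease strictly with depth at every $t>0$. Next, note that

$$g_\ell-g_{\ell+1}=\sigma_\ell-\sigma_{\ell+1}-\frac{\nu(1-g_\ell)}{x_\ell}.\tag{S8}$$

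This is positive if $g_\ell\ge1$.

Suppose instead that $g_\ell<1$. Then $\ell\ge2$, and $\sigma_j<1$ for all $j\ge\ell$ at all times so far. Equation (S7) yields

$$\sigma_\ell-\sigma_{\ell+1}\ge\tfrac23v\alpha^{L-2}\tau .$$

To bound the last term of Eq. (S8), write $k=\ell-1$ and $x=x_k$. At all times so far, $\beta_k\le1$ and $x_L\le x+\nu L\le\frac43x$. For $j\le k$ we also have $\beta_jx_{j-1}\le\beta_kx/\alpha$ and $\rho_{j-1}\le V/x_L\le\Lambda x_L$. Hence

$$x'=\frac1{\beta_k}\sum_{j\le k}(\beta_jx_{j-1})^2\rho_{j-1}\le\frac{4L\Lambda}{3\alpha^2}x^3,\qquad\text{so}\qquad 1-x^{-2}\le\frac{8L\Lambda\tau}{3\alpha^2}.$$

Since $1-g_\ell\le\nu(1-1/x)$ and $x_\ell\ge\alpha x$,

$$\frac{\nu(1-g_\ell)}{x_\ell}\le\frac{\nu^2(1-x^{-2})}{2\alpha}\le\frac{4v\tau}{27\alpha^3}.$$

Finally, $\alpha^{L+1}\ge1-(L+1)\nu\ge1/2>2/9$. The right side of Eq. (S8) is therefore positive in this case too.

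## S4. Large separation

The symbols $\lesssim$ and $\asymp$ denote bounds up to constants that depend only on $\alpha$, $\lambda$, $L$ and $m$, for $p\le1/2$. In the proof of (d), any $p\in(0,1)$ is allowed and the constants may depend on it.

Since $\sigma_j\le g_j\le\sigma_j/\alpha$, the results of S2 give

$$x_k\asymp\sigma_1\cdots\sigma_k,\qquad B_k\asymp\beta_k\asymp\frac{x_L}{x_k},\qquad\sigma_\ell\lesssim\sigma_1,\qquad N_\ell\lesssim pe^\Delta .\tag{S9}$$

*Proof of (c)—* Put $c=ve^\Delta/\lambda$. By (a), the curve is strictly concave while $c\le c_0$, for some $c_0>0$ independent of small $p$.

Now let $p\to0$ with $c\in[c_0,c_1]$, for any fixed $c_1$. Then $\Delta\to\infty$ and $N_\ell=O(1)$. Write $\sigma=\sigma_1$. Equation (5) shows that $\sigma_\ell=\sigma+O(1)$ along the whole trajectory so far. Consequently

$$x_L=\sigma^L+O(\sigma^{L-1}),\qquad B_1=\sigma^{L-1}+O(\sigma^{L-2}),\qquad V=\lambda+o(1).$$

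Equation (S6) now gives

$$N_1=\frac{2v}{\lambda}\cdot\frac{\sigma^{2L}}{2L}+o(1)=\frac cL+o(1),\qquad N_\ell=O(p\sigma^{2L-1})=o(1)\quad(\ell\ge2).$$

The hypothesis $g_\ell\ge1$ of Eq. (7) holds throughout. It follows from (a) while $c\le c_0$, and afterward all the gains are large.

For $\ell\ge2$, Eq. (7) therefore gives $g_{\ell+1}>g_\ell$. For $\ell=1$, it is an equality and gives $g_2^2-g_1^2=\nu^2-c/L+o(1)$. These estimates are uniform on $[c_0,c_1]$. The first loss of strict concavity thus occurs at $c=L\nu^2+o(1)$, which is Eq. (10).

*Proof of (d)—* The product $ax_L=1-2\mathcal E$ is nondecreasing and lies between a positive constant and $1$. In the original time, Eqs. (S2)–(S4) therefore give

$$\sigma_\ell\dot\sigma_\ell\asymp\frac{\rho_{\ell-1}}{x_L}=\frac{\lambda}{x_L^2}+\sum_{k\ge\ell}\frac{v_kB_k+\nu\epsilon_{k-1}}{x_kx_L}.$$

For $t\ge1$, $x_1$ is bounded away from $1$. Equation (S4) gives $\epsilon_1=(1-1/x_1)vB_1$ and $\epsilon_k\ge\alpha\epsilon_{k-1}$. Together with $\epsilon_k\le SB_1$, this shows that $\epsilon_k\asymp x_L/x_1$ for all $k\ge1$. Using Eq. (S9) and $x_k\ge\alpha x_{k-1}$, we obtain

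$$\sigma_\ell\dot\sigma_\ell\asymp\begin{cases}1/(x_1x_\ell),&\nu>0,\\ 1/x_\ell^2,&\nu=0.\end{cases}$$

In both cases $\sigma_1^3\dot\sigma_1\asymp1$, so $\sigma_1\asymp t^{\gamma_1}$ with $\gamma_1=1/4$. The remaining equations can be integrated in order of depth.

- For $\nu>0$, we have $\sigma_\ell^2\dot\sigma_\ell\asymp1/(x_1x_{\ell-1})$. This gives $\sigma_\ell\asymp t^{\gamma_\ell}$ with $3\gamma_\ell=1-\gamma_1-\sum_{j<\ell}\gamma_j$.
- For $\nu=0$, we have $\sigma_\ell^3\dot\sigma_\ell\asymp x_{\ell-1}^{-2}$. This gives $4\gamma_\ell=1-2\sum_{j<\ell}\gamma_j$.

The solutions are $\gamma_\ell=\kappa^{\ell-1}/4$, with $\kappa=2/3$ and $\kappa=1/2$ respectively. All these exponents are positive, which justifies each integration. Since $d_\ell=2\log\sigma_\ell+O(1)$, Eq. (11) follows.

*Proof of Eq. (12)—* Suppose that $pe^{(1-1/L)\Delta}\to0$. Equation (S9) gives $\sigma_1^2\gtrsim e^{\Delta/L}\to\infty$, so both $N_\ell$ and $F_\ell$ are $o(\sigma_1^2)$. By Eq. (5), $\sigma_\ell/\sigma_1\to1$. Hence $d_\ell-d_1\to0$.

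Conversely, suppose that all $d_\ell-d_1\to0$, and let $\sigma$ be the present value of $\sigma_1$. Then $\sigma^{2L}\asymp e^\Delta$ and $\sigma_\ell/\sigma\to1$. Equation (5) gives $N_\ell=o(\sigma^2)$.

Each $N_\ell$ is nondecreasing in time. Equation (5) therefore shows that all gains are of order $\sigma$ on the part of the trajectory where $\sigma/2\le\sigma_1\le\sigma$. Restricting the first integral in Eq. (S6) to this part, we find

$$o(\sigma^2)=N_1\gtrsim\frac{p\sigma^{2L}}{1+p\sigma^{2L-2}} .$$

This forces $p\sigma^{2L-2}\to0$, which is the right side of Eq. (12).

## S5. Dense data at finite width

The friction law does not require sparse inputs. Let $p=0$, and take balanced classes of vectors with entries $\pm1$. Assume that the class means $\boldsymbol\mu_k$ are nonzero, orthogonal and of equal norm. Assume also that every within-class deviation is orthogonal to all the means. The within-class covariance is otherwise arbitrary and nonzero. The columns of a Hadamard matrix, with any balanced labeling that has at least two samples per class, are an example.

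Let the activation equal $\alpha h+\nu\operatorname{sign}h$ for $\big||h|-1\big|<\delta$, where $0<\delta<1$. A leaky hard tanh has this form. Let $\Pi$ project on the span of the means, and put $W_\ell=I+(s_\ell-1)\Pi$.

By induction on $\ell$, a class-$k$ input $\mathbf x_0$ has preactivations $\mathbf x_0+(s_\ell x_{\ell-1}-1)\boldsymbol\mu_k$ and features

$$\mathbf x_\ell=\mathbf x_0+(x_\ell-1)\boldsymbol\mu_k,\qquad x_\ell=\alpha s_\ell x_{\ell-1}+\nu .$$

This holds as long as $|s_\ell x_{\ell-1}-1|\,\|\boldsymbol\mu_k\|_\infty<\delta$ for all $\ell$ and $k$.

Row $k$ of the ridge readout is a positive multiple of $\boldsymbol\mu_k^\top$. Every sample in class $k$ has the same residual, a positive multiple of $\mathbf e_k$. The negative gradient with respect to $W_\ell$ is therefore $\beta_\ell x_{\ell-1}\Pi$ times a positive factor that is common to all layers.

The gains thus follow Eq. (S3) with $p=0$, up to a change of time. The within-class covariance is unchanged across layers, so $D_\ell=D_0-2\log x_\ell$ exactly. Equation (6) holds at finite width for as long as the preactivations remain in the two affine ranges of the activation.
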